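\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\E{\mathbb{E}}
\def\esf{\mathbb{S}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Short proofs for parabolic stable surfaces]{Short proofs for parabolic stable surfaces with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manzano, P\'erez and Rodr\'\i guez proved a Liouville theorem for Schr\"odinger
operators on parabolic manifolds, and used it to classify the complete parabolic
stable $H$-surfaces of the homogeneous spaces $\E(\kappa,\tau)$. We give shorter
proofs of both results, under the original hypotheses. The Liouville theorem is
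obtained from the definition of parabolicity, with no cut-off sequence. In the
classification, a pointwise inequality for the angle function replaces the
comparison spheres, the curvature estimates and the limits of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A two-sided surface $M$ with constant mean curvature $H$ in a Riemannian
three-manifold (an {\it $H$-surface}) is stationary for
$\mbox{Area}-2H\cdot\mbox{Volume}$. It is called {\it stable} if the second
variation of this functional is nonnegative for every compactly supported normal
variation. This condition has the form
\begin{equation}\label{eq:nonneg}
\int_M|\nabla f|^2\geq\int_M qf^2\qquad\mbox{for all }f\in C_0^\infty(M),
\end{equation}
for a suitable function $q$. Inequality (\ref{eq:nonneg}) makes sense for any
operator $L=\Delta+q$, $q\in C^\infty(M)$, on any Riemannian manifold, and we
abbreviate it by $-L\geqslant0$. Our manifolds are connected and have no boundary,
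and {\it parabolic} means that the only positive superharmonic functions are the
constants.

The main theorem of Manzano, P\'erez and Rodr\'\i guez~\cite{MPR} is a Liouville
theorem on parabolic manifolds. It implies that, when $-L\geqslant0$, a nontrivial
bounded solution of $Lu=0$ has no zeros and is unique up to a constant factor. From
it they derive a classification of the complete parabolic stable $H$-surfaces in
the simply-connected homogeneous spaces $\E(\kappa,\tau)$ with four dimensional
isometry group. We reprove both theorems in full.

\begin{enumerate}
\item {\it The Liouville theorem} (Theorem~\ref{thm:liouville} and
Corollary~\ref{cor:jacobi}). The proof in~\cite{MPR}, which follows Berestycki,
Caffarelli and Nirenberg~\cite{BCN}, needs the theorem that a parabolic manifold
carries cut-off functions with energies tending to zero. The consequence for
bounded solutions had been obtained earlier by Pinchover~\cite{Pi}, whose short
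argument rests on the characterization of critical operators by null
sequences~\cite{PT}; see also Meeks, P\'erez and Ros~\cite[Theorem~2.11]{MePR}, and
Espinar~\cite{Es} for manifolds with density. We use neither characterization. It
turns out that one integration by parts is enough, together with the classical fact
that a nonnegative operator has a positive supersolution. Both~\cite{MPR}
and~\cite{Pi} already use that fact to treat nonnegative operators, and we include
its short proof.

\item {\it The classification} (Theorem~\ref{thm:class}). Once the angle function
$\nu$ is known to have a sign, the difficulty is to treat the case
$4H^2+\kappa>0$. In~\cite{MPR} this is done by comparison with $H$-spheres if
$\inf|\nu|>0$, with a separate argument for Berger spheres, and by Schoen's
curvature estimates and convergence to an unstable cylinder if $\inf|\nu|=0$. We
show instead, by the Cauchy--Schwarz inequality, that $e^{-\lambda|\nu|}$ is
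subharmonic for large $\lambda$. The closest earlier argument is due to Espinar and
Rosenberg~\cite[Section~4]{ER}, and the idea of finding a bounded subharmonic
function of $\nu$ in this range of $H$ is theirs. They work in product spaces, with
an arcsine expression whose Laplacian is computed through a differential of
Abresch--Rosenberg type. Our Lemma~\ref{lem:angle} needs no quadratic differential
and covers all values of $\kappa$ and $\tau$ at once.
\end{enumerate}

The ingredients in item~1 are classical, and the simplification lies in how they
are combined. We have not found Lemma~\ref{lem:angle} in the literature. No result
of~\cite{MPR} is used below. We take for granted only textbook linear elliptic
theory and the standard formulas (\ref{eq:ambient}) and (\ref{eq:jacobi}).

\section{A Liouville theorem for $\Delta+q$.}

In this section $M$ is a Riemannian manifold of any dimension, which need not be
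complete. The following statement is Theorem~2.1 of~\cite{MPR}.

\begin{theorem}\label{thm:liouville}
Suppose that $M$ is parabolic and $L=\Delta+q$ with $q\in C^\infty(M)$. If a
bounded function $u\in C^\infty(M)$ and a positive function $v\in C^\infty(M)$
satisfy $uvLu\geq u^2Lv$, then $u/v$ is constant.
\end{theorem}

Two comments will explain the proof.
\begin{enumerate}
\item Parabolicity enters through the following property, which is derived from the
definition in Lemma~\ref{lem:super} of the appendix.
\begin{itemize}
\item[(P)] {\it If $M$ is parabolic and $V\in C^\infty(M)$ satisfies $V\geq0$ and
$-(\Delta+V)\geqslant0$, then $V=0$.}
\end{itemize}
This is well known, see e.g.\ Li and Wang~\cite[Section~1]{LW}.
In~\cite[Lemma~2.4]{MPR} it is deduced from Theorem~\ref{thm:liouville}; we go in
the opposite direction.
\item We apply (P) to a potential that measures how far $u/v$ is from being
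constant. The vector field $uY$ below is the one in~\cite{BCN}, and we use it as in
the standard vector field proof of Hardy inequalities (see D'Ambrosio and
Dipierro~\cite{DD}).
\end{enumerate}

\begin{proof}
Scale $u$ so that $|u|\leq1$, and let $Y=v\nabla(u/v)=\nabla u-\frac uv\nabla v$.
Then
\[
\Div(uY)=|Y|^2+u\Delta u-\frac{u^2}{v}\Delta v
=|Y|^2+\frac{uvLu-u^2Lv}{v}\geq|Y|^2 .
\]
Hence, for every $f\in C_0^\infty(M)$,
\[
\Div(f^2uY)\geq f^2|Y|^2-2|fY|\,|\nabla f|\geq\tfrac12f^2|Y|^2-2|\nabla f|^2 .
\]
The left-hand side has integral zero, so $-(\Delta+\frac14|Y|^2)\geqslant0$. By
(P), $Y=0$.
\end{proof}

\begin{corollary}\label{cor:jacobi}
Suppose that $M$ is parabolic and $-L\geqslant0$. Every bounded
$u\in C^\infty(M)$ with $uLu\geq0$ solves $Lu=0$, and it either vanishes
identically or has no zeros. Any two such functions are linearly dependent.
\end{corollary}

\begin{proof}
Fix $v>0$ with $Lv\leq0$, as given by Lemma~\ref{lem:super}. Then
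$uvLu\geq0\geq u^2Lv$, so each such $u$ equals $cv$ for some constant $c$. If
$c\neq0$, then $0\leq uLu=c^2vLv\leq0$, and so $Lu=0$.
\end{proof}

\section{Stable $H$-surfaces in $\E(\kappa,\tau)$.}

The space $\E(\kappa,\tau)$, $\kappa\neq4\tau^2$, carries a Riemannian submersion
$\pi$ onto the simply-connected space form $\M^2(\kappa)$ of curvature $\kappa$. The
fibers are geodesics, and they are the orbits of a unit Killing field $E_3$. When
$\tau=0$ the space is the product $\M^2(\kappa)\times\R$. For every unit vector $X$,
the Levi-Civita connection and the Ricci curvature satisfy
\begin{equation}\label{eq:ambient}
\overline\nabla_XE_3=\tau X\times E_3,\qquad
\Ric(X)=2\tau^2+(\kappa-4\tau^2)\left(1-\langle X,E_3\rangle^2\right).
\end{equation}
These formulas are immediate for $\tau=0$. For $\tau\neq0$ see
Daniel~\cite[Section~2.1]{Da}, where the curvature operator is shown to be
$\mathrm{diag}(\tau^2,\tau^2,\kappa-3\tau^2)$, the last entry corresponding to the
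horizontal plane.

Let $M$ be an orientable immersed $H$-surface in $\E(\kappa,\tau)$, with unit normal
$\eta$ and shape operator $A=-\overline\nabla\eta$, so that
$\mathrm{trace}\,A=2H$. Stability of $M$ means that $-L\geqslant0$, where from now
on
\[
L=\Delta+q,\qquad q=|A|^2+\Ric(\eta).
\]
The normal component of a Killing field lies in the kernel of $L$ (Barbosa, do Carmo
and Eschenburg~\cite{BCE}). In particular, the {\it angle function}
$\nu=\langle\eta,E_3\rangle$ satisfies
\begin{equation}\label{eq:jacobi}
\Delta\nu+q\nu=0 .
\end{equation}
We call $M$ a {\it vertical multigraph} if $\nu$ has no zeros, and a {\it vertical
cylinder} over a curve $\gamma\subset\M^2(\kappa)$ if its image is
$\pi^{-1}(\gamma)$. The next statement is Theorem~3.1 of~\cite{MPR}.

\begin{theorem}\label{thm:class}
Every orientable, complete, parabolic, stable $H$-surface $M$ immersed in
$\E(\kappa,\tau)$ is of one of the following types:
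\begin{enumerate}
\item $\tau=0$, $\kappa>0$, $H=0$, and $M$ is a slice $\esf^2(\kappa)\times\{t\}$ of
$\esf^2(\kappa)\times\R$.
\item $4H^2+\kappa\leq0$, and $M$ is a vertical multigraph or a vertical cylinder
over a complete curve of $\M^2(\kappa)$ with geodesic curvature $2H$.
\end{enumerate}
\end{theorem}

If $q$ were nonnegative, property (P) would apply at once. In general $q$ has no
sign, but when $4H^2+\kappa>0$ it becomes nonnegative after adding a large multiple
of $|\nabla\nu|^2$.

\begin{lemma}\label{lem:angle}
On any orientable $H$-surface of $\E(\kappa,\tau)$, and for any $\lambda\geq0$,
\begin{equation}\label{eq:key}
q+\lambda|\nabla\nu|^2\geq2(H^2+\tau^2)\,\nu^2+\delta_\lambda\,(1-\nu^2),
\end{equation}
where $\delta_\lambda=4H^2+\kappa-\frac{4(H^2+\tau^2)}{\lambda+2}$.
\end{lemma}

\begin{proof}
At a given point, take a positive orthonormal basis $(e_1,e_2,\eta)$ such that
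$E_3=s\,e_1+\nu\eta$, where $s^2=1-\nu^2$. Write $a_{ij}=\langle Ae_i,e_j\rangle$
and consider the vectors of $\R^2$
\[
x=(a_{11},\tau+a_{12}),\qquad y=(a_{22},\tau-a_{12}),
\]
whose sum is $(2H,2\tau)$. By (\ref{eq:ambient}) we have
$d\nu(X)=-\langle AX,E_3\rangle+\tau\langle X\times E_3,\eta\rangle$, that is,
$(d\nu(e_1),d\nu(e_2))=-sx$. Since $|x|^2+|y|^2=|A|^2+2\tau^2$, equation
(\ref{eq:ambient}) also gives $q=|x|^2+|y|^2+(\kappa-4\tau^2)s^2$. Therefore
\begin{equation}\label{eq:split}
q+\lambda|\nabla\nu|^2=\nu^2\left(|x|^2+|y|^2\right)
+s^2\left((1+\lambda)|x|^2+|y|^2+\kappa-4\tau^2\right).
\end{equation}
For $\mu\geq0$, the Cauchy--Schwarz inequality yields
\[
(1+\mu)|x|^2+|y|^2\geq\frac{|x+y|^2}{\frac1{1+\mu}+1}
=4(H^2+\tau^2)\left(1-\frac1{\mu+2}\right).
\]
Use this with $\mu=0$ in the first term of (\ref{eq:split}), and with $\mu=\lambda$
in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
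By (\ref{eq:jacobi}) and Corollary~\ref{cor:jacobi}, either $\nu$ has no zeros and
$M$ is a vertical multigraph, or $\nu\equiv0$ and $M$ is a vertical cylinder over a
complete curve of geodesic curvature $2H$ (Lemma~\ref{lem:cyl}). So item~2 holds if
$4H^2+\kappa\leq0$.

Suppose that $4H^2+\kappa>0$. Reversing $\eta$ if necessary, we have $0\leq\nu\leq1$.
Fix $\lambda>0$ so large that $\delta_\lambda>0$. By (\ref{eq:jacobi}) and
(\ref{eq:key}),
\[
\Delta e^{-\lambda\nu}
=\lambda e^{-\lambda\nu}\left(q\nu+\lambda|\nabla\nu|^2\right)
\geq\lambda\nu\,e^{-\lambda\nu}\left(q+\lambda|\nabla\nu|^2\right)\geq0 .
\]
Thus $2-e^{-\lambda\nu}$ is positive and superharmonic, and $\nu$ is constant by
parabolicity. Now (\ref{eq:key}) reads
\[
q\geq2(H^2+\tau^2)\,\nu^2+\delta_\lambda\,(1-\nu^2)\geq0 .
\]
As $M$ is stable, (P) gives $q=0$. Hence $\nu=1$ and $H=\tau=0$, and then
$\kappa>0$. So the ambient space is $\esf^2(\kappa)\times\R$ and the height is
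constant on $M$. Being complete, $M$ covers a slice, and it equals the slice because
the sphere is simply-connected.
\end{proof}

\begin{remark}
Completeness was used only to recognize a whole cylinder or a whole slice. The proof
therefore shows that an orientable parabolic stable $H$-surface with
$4H^2+\kappa>0$ lies in a slice of $\esf^2(\kappa)\times\R$, whether or not it is
complete. In the complete case, Manzano and Rodr\'\i guez~\cite{MR} later showed by
other methods that the multigraphs in item~2 are graphs.
\end{remark}

\section{Appendix: Positive supersolutions and vertical cylinders.}

We prove here the two standard facts used above. The first goes back to the
Allegretto--Piepenbrink theory and, on manifolds, to Fischer-Colbrie and
Schoen~\cite{FCS}. Its usual proof does not require completeness. The last
assertion of the lemma is property~(P).

\begin{lemma}\label{lem:super}
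Let $M$ be a Riemannian manifold and let $V\in C^\infty(M)$ satisfy
$-(\Delta+V)\geqslant0$. Then there is a positive $v\in C^\infty(M)$ with
$\Delta v+Vv\leq0$. If moreover $M$ is parabolic and $V\geq0$, then $V=0$.
\end{lemma}

\begin{proof}
If $M$ is compact, let $v$ be a positive first eigenfunction of $-(\Delta+V)$.
Otherwise, exhaust $M$ by relatively compact, connected, smooth domains
$\Omega_1\subset\Omega_2\subset\cdots$ and fix $p\in\Omega_1$. Let $v_j>0$ be the
first Dirichlet eigenfunction on $\Omega_j$, normalized by $v_j(p)=1$, so that
\[
\Delta v_j+Vv_j=-\mu_jv_j .
\]
By the Rayleigh characterization, the eigenvalues $\mu_j$ are nonnegative and
nonincreasing, so they converge to some $\mu\geq0$. On each compact set, and for
large $j$, the Harnack inequality bounds $v_j$ between two positive constants
independent of $j$, and the interior Schauder estimates then bound it in
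$C^{2,\alpha}$ (see~\cite[Chapters~6 and~8]{GT}). A subsequence converges locally in
$C^2$ to a function $v>0$ with $\Delta v+Vv=-\mu v\leq0$, which is smooth by
elliptic regularity.

If $V\geq0$, then $\Delta v\leq-Vv\leq0$. On a parabolic manifold $v$ must then be
constant, and so $V=0$.
\end{proof}

\begin{lemma}\label{lem:cyl}
A complete orientable $H$-surface $M$ of $\E(\kappa,\tau)$ with $\nu\equiv0$ is a
vertical cylinder over a complete curve of geodesic curvature $2H$.
\end{lemma}

\begin{proof}
The unit fields $e_1=E_3$ and $e_2=\eta\times E_3$ are tangent to $M$, and their
flows exist for all time because $M$ is complete. The flow of $e_1$ is induced by
ambient isometries which preserve $E_3$ and $\eta$, so it preserves $e_2$. The two
flows thus define an action of $\R^2$ on $M$. Its orbits are open, so it is
transitive. Hence the image of $M$ is $\pi^{-1}(\gamma)$, where
$\gamma\colon\R\to\M^2(\kappa)$ is the projection of an integral curve of $e_2$.

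Since $e_2$ and $\eta$ are horizontal and $\pi$ is a Riemannian submersion, $\gamma$
has unit speed and geodesic curvature
$\langle\overline\nabla_{e_2}e_2,\eta\rangle=\langle Ae_2,e_2\rangle$. This equals
$2H$, because $\langle Ae_1,e_1\rangle=\langle\overline\nabla_{E_3}E_3,\eta\rangle=0$.
\end{proof}

\end{document}
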